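\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{enumerate,booktabs}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Constant principal curvatures in homogeneous $3$-spaces]{Surfaces with constant principal curvatures\\ in homogeneous $3$-spaces}
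\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42; Secondary 53C30, 53B25}
\keywords{Constant principal curvatures, homogeneous surface, metric Lie group, constant mean curvature, left-invariant Gauss map}

\begin{abstract}
We prove that every surface with constant principal curvatures in a simply connected homogeneous Riemannian $3$-manifold is an open part of an extrinsically homogeneous surface. The new case is that of a $3$-dimensional isometry group, which was posed as an open problem by Dom\'inguez-V\'azquez and Manzano. In that case we reach the same conclusion for surfaces with constant mean curvature and constant Gaussian curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hypersurface of a Riemannian manifold $M$ has \emph{constant principal curvatures} if the eigenvalues of its shape operator do not depend on the point. The basic examples are the \emph{(extrinsically) homogeneous hypersurfaces}, that is, the codimension one orbits of groups of isometries of $M$. Deciding whether a given ambient space contains any other examples is a classical problem in submanifold geometry.

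In a space form, Cartan~\cite{Cartan} showed that a hypersurface has constant principal curvatures exactly when it is isoparametric, which means that it and its nearby equidistant hypersurfaces have constant mean curvature. Much of the theory in space forms rests on this fact; see~\cite{CR}. When the ambient curvature is not constant, a hypersurface with constant principal curvatures need not be isoparametric~\cite{RV}. One must then work with the Gauss and Codazzi equations of a single hypersurface, and few complete classifications are known.

In this article we solve the problem when $M$ is a simply connected homogeneous $3$-manifold. Previous work is best described according to the dimension of $\Isom(M)$, which can be $6$, $4$ or $3$.

In dimension $6$ we have the space forms $\R^3$, $\mathbb{S}^3$ and $\mathbb{H}^3$. Their surfaces with constant principal curvatures are open parts of homogeneous surfaces, by results of Levi-Civita~\cite{LC} and Cartan~\cite{Cartan}. By the Gauss equation, these are also the surfaces whose mean curvature $H$ and Gaussian (intrinsic) curvature $K$ are both constant.

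In dimension $4$ we have the spaces $\mathbb{E}(\kappa,\tau)$, where the two conditions differ. Dom\'inguez-V\'azquez and Manzano~\cite[Theorem~1.1]{DM} proved that a surface in $\mathbb{E}(\kappa,\tau)$ has constant principal curvatures if and only if it is an open part of a homogeneous surface. Surfaces with constant $H$ and $K$ were classified by Daniel, Domingos and Vit\'orio~\cite{DDV}, and some of them are not homogeneous.

In dimension $3$, which is the generic case, $M$ is a Lie group $G$ with a left-invariant metric. This class contains the Thurston geometry $\mathsf{Sol}_3$ and most left-invariant metrics on $\mathsf{SU}_2$ and $\widetilde{\mathsf{SL}_2}(\R)$. The classification of its surfaces with constant principal curvatures is stated as an open problem in the introduction of~\cite{DM}. Three subclasses are understood: totally geodesic surfaces, by Manzano and Souam~\cite{MS}; surfaces with parallel second fundamental form, by Inoguchi and Van der Veken~\cite{IV}; and homogeneous surfaces, by Dom\'inguez-V\'azquez, Ferreira and Otero~\cite{DFO}, after the description of $2$-dimensional subgroups by Meeks and P\'erez~\cite{MP}. In $\mathsf{Sol}_3$, curvature conditions have also been studied for surfaces invariant under certain one-parameter groups~\cite{Lo}. The arguments of~\cite{DM} and~\cite{DDV} rely on the vertical Killing field, the Abresch--Rosenberg differential and the sister correspondence, tools that are specific to $\mathbb{E}(\kappa,\tau)$; see~\cite{MMPR} and~\cite{CMS} in this regard.

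Our first theorem settles the problem. Surfaces are always smooth, connected and immersed, and they are not assumed to be complete.

\begin{maintheorem}\label{th:A}
A surface in a simply connected homogeneous Riemannian $3$-manifold has constant principal curvatures if and only if it is an open part of a homogeneous surface.

In a simply connected metric Lie group $G$ with $\dim G=\dim\Isom(G)=3$, these surfaces are exactly the open parts of the left cosets of $2$-dimensional subgroups. Their unit normal fields are left-invariant and are listed in Table~\ref{table}.
\end{maintheorem}

In the table, $N_1,N_2,N_3$ are the coordinates of the unit normal $N$ in Milnor's orthonormal basis $\{E_1,E_2,E_3\}$. This basis and the constants $\lambda_i$, $\alpha$, $\beta$, $\Delta$ are recalled in Section~\ref{sec:groups}. The examples and their principal curvatures are those of~\cite{DFO}; what we prove is that there are no others.

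\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{lll}
\toprule
$G$ & Unit normals $N$ & Principal curvatures\\ \midrule
$\mathsf{SU}_2$ & None & \\
$\widetilde{\mathsf{E}}_2$ & $N=\pm E_3$ & $\pm(\lambda_1-\lambda_2)/2$\\
$\widetilde{\mathsf{SL}_2}(\R)$ & $\lambda_1N_1^2+\lambda_2N_2^2+\lambda_3N_3^2=0$ & $\pm\sqrt{-\Ric(N,N)/2}$\\
$\mathsf{Sol}_3$ & $\lambda_1N_1^2+\lambda_3N_3^2=0$ & $\pm\sqrt{-\Ric(N,N)/2}$\\
Non-unimodular & $(1-\alpha)\beta N_1^2+2\alpha N_1N_2+(1+\alpha)\beta N_2^2=0$ & $N_3\pm\sqrt{\beta^2+(1-\Delta)N_3^2}$\\
\bottomrule
\end{tabular}
\bigskip
\caption{Surfaces with constant principal curvatures when $\dim\Isom(G)=3$.}
\label{table}
\end{table}

The second theorem, together with~\cite{DDV} and the case of space forms, completes the classification of surfaces with constant $H$ and $K$ in simply connected homogeneous $3$-manifolds.

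\begin{maintheorem}\label{th:B}
Let $G$ be a simply connected metric Lie group with $\dim G=\dim\Isom(G)=3$. A surface in $G$ has constant mean curvature and constant Gaussian curvature if and only if it is an open part of one of the homogeneous surfaces in Table~\ref{table}.
\end{maintheorem}

For instance, a homogeneous $3$-sphere that is neither round nor a Berger sphere contains no surface of either kind, not even locally.

Our starting point is the approach of~\cite{DFO}. There, homogeneous surfaces are detected by a quadratic condition on a left-invariant unit normal, and their geometry is obtained by following that normal along the quadratic vector field on the Lie algebra $\g{g}$ that governs geodesics. For an arbitrary surface, the normal translated to $\g{g}$ is the left-invariant Gauss map $N$ of~\cite{MP,MMPR}, and our task is to show that it is constant. As in~\cite{DM,DDV,MS}, the compatibility equations produce algebraic relations. We do not attempt to solve them. Instead, we use the fact that a nonconstant $N$ has poles after complexification, and that its leading coefficient at a pole is a null vector. To leading order, the structure equations are then controlled by the same quadratic vector field, restricted to the complex null cone. When $\dim\Isom(G)=3$, elementary properties of this restriction rule out all poles. Examining complex singularities in order to prove that curvatures are constant is a known device in other settings; see~\cite{BSV} for a recent instance.

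The paper has the following structure. Section~\ref{sec:groups} recalls the relevant metric Lie groups and studies their null cones. Section~\ref{sec:surfaces} sets up the structure equations and the expansions at infinity. In Section~\ref{sec:dense} we exclude Gauss maps with Zariski dense image, and in Section~\ref{sec:curve} nonconstant Gauss maps with image in an algebraic curve. Section~\ref{sec:end} concludes the proofs and shows that most variants of our hypotheses do admit inhomogeneous examples.

\section{Metric Lie groups and their null cones}\label{sec:groups}

The facts recalled in this section before Lemma~\ref{lem:cone} can be found in~\cite{Mi}, \cite[Section~2]{MP} and~\cite[Section~2]{DFO}. A simply connected homogeneous $3$-manifold with a $3$-dimensional isometry group is isometric to a Lie group with a left-invariant metric. From now on $G$ denotes such a group, so that $\dim\Isom(G)=3$. We write $\bar\nabla$, $\Ric$ and $\scal$ for its Levi-Civita connection, Ricci tensor and scalar curvature.

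Orient the Lie algebra $\g{g}$ and let $\wedge$ be its cross product. There is a linear map $\Gamma\colon\g{g}\to\g{g}$ such that, for left-invariant fields $X$ and $Y$,
\[
\bar\nabla_XY=\Gamma X\wedge Y,\qquad [X,Y]=L(X\wedge Y),\qquad\text{where } L=(\tr\Gamma)\,\id-\Gamma^t.
\]
We define $v\in\g{g}$ by $(\Gamma-\Gamma^t)X=2v\wedge X$. For every orthonormal basis $\{X_1,X_2,X_3\}$ we then have
\begin{equation}\label{eq:v}
\textstyle\sum_{j}\Gamma X_j\wedge X_j=\sum_j(v\wedge X_j)\wedge X_j=-2v.
\end{equation}

\subsection{Unimodular groups}
If $G$ is unimodular, there is a positive orthonormal basis $\{E_1,E_2,E_3\}$ in which $L=\diag(\lambda_1,\lambda_2,\lambda_3)$. With $\mu_j=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_j$, we have
\[
\Gamma=\diag(\mu_1,\mu_2,\mu_3),\qquad \Ric=2\diag(\mu_2\mu_3,\mu_1\mu_3,\mu_1\mu_2),\qquad v=0.
\]
Since $\dim\Isom(G)=3$, the $\lambda_j$ are pairwise distinct, and hence so are the $\mu_j$. The signs $(+,+,+)$, $(+,+,0)$, $(+,+,-)$ and $(+,0,-)$ of the $\lambda_j$ correspond to $\mathsf{SU}_2$, $\widetilde{\mathsf{E}}_2$, $\widetilde{\mathsf{SL}_2}(\R)$ and $\mathsf{Sol}_3$, respectively.

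\subsection{Non-unimodular groups}
If $G$ is not unimodular then, after rescaling the metric, there are constants $\alpha,\beta\geq0$ and a positive orthonormal basis $\{E_1,E_2,E_3\}$ in which
\[
\Gamma=\begin{pmatrix}\alpha\beta&1-\alpha&0\\-1-\alpha&-\alpha\beta&0\\0&0&\beta\end{pmatrix},\qquad
\Ric=-2\,\id-2\alpha(1+\beta^2)\diag(1,-1,\alpha),\qquad v=-E_3.
\]
Since $\dim\Isom(G)=3$, we have $\alpha\neq0,1$. In particular, $\Delta=(1-\alpha^2)(1+\beta^2)$ is nonzero.

\subsection{The null cone}
We extend the inner product, the cross product and all tensors complex multilinearly to $\g{g}^\C$, and consider the null cone $\cC=\{w\in\g{g}^\C:\langle w,w\rangle=0\}$. Put
\[
r(w)=\Ric(w,w),\qquad W(w)=\Gamma w\wedge w.
\]
We view $W$ as a vector field on $\g{g}^\C$, which acts on polynomials by differentiation and is tangent to $\cC$. The velocity of a geodesic of $G$, translated to $\g{g}$, is an integral curve of $-W$. This is the system studied in~\cite[Section~5]{DFO}.

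\begin{lemma}\label{lem:cone}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item If $w\in\cC\setminus\{0\}$, then $W(w)\neq0$ and $Lw\neq0$.
\item Neither $r$ nor the sextic $r\,W(Wr)-(Wr)^2$ vanishes identically on $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to see that neither $\Gamma$ nor $\Gamma^t$ has a null eigenvector. In the unimodular case the eigenvectors are the multiples of the $E_j$. In the non-unimodular case, the upper left $2\times2$ block $\Gamma_0$ satisfies $\det(\Gamma_0-\beta\,\id)=\Delta\neq0$. Hence an eigenvector of $\Gamma$ or $\Gamma^t$ lies in $\C E_3$ or in $\C E_1\oplus\C E_2$, and a null one can be taken to be $w=E_1\pm iE_2$. But a null eigenvector satisfies $\langle\Gamma w,w\rangle=0$, whereas here $\langle\Gamma w,w\rangle=2\alpha(\beta\mp i)\neq0$.

We turn to (2). If $r$ vanished on $\cC$, then $G$ would be Einstein and would have constant curvature, which is excluded. So the zero set of $r$ in $\cC$ is a nonempty finite union of lines.

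We claim that this zero set contains a vector $w_0$ with $\langle\Gamma w_0,w_0\rangle\neq0$. In the unimodular case, a nonzero null vector with $\langle\Gamma w,w\rangle=0$ satisfies $(w_1^2,w_2^2,w_3^2)=t(\mu_2-\mu_3,\mu_3-\mu_1,\mu_1-\mu_2)$ for some $t\neq0$. Then
\[
r(w)=-2t(\mu_1-\mu_2)(\mu_2-\mu_3)(\mu_3-\mu_1)\neq0,
\]
so any zero of $r$ in $\cC\setminus\{0\}$ will do. In the non-unimodular case, the two vectors $w_0=(\sqrt{1+\alpha},\pm\sqrt{1-\alpha},i\sqrt2)$ are null zeros of $r$. The number $\langle\Gamma w_0,w_0\rangle=-2\beta(1-\alpha^2)\mp2\alpha\sqrt{1-\alpha^2}$ is nonzero for at least one of them. This proves the claim.

Since $W(w_0)\wedge w_0=\langle\Gamma w_0,w_0\rangle w_0\neq0$, the holomorphic integral curve $w(t)\in\cC$ of $W$ with $w(0)=w_0$ is not tangent to the line $\C w_0$. Thus $\varphi(t)=r(w(t))$ has a zero of some finite order $j\geq1$ at $t=0$. Consequently $(\varphi\varphi''-\varphi'^2)/\varphi^2=-j/t^2+\cdots$ is not identically zero, which proves (2).
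\end{proof}

\section{The Gauss map and the structure equations}\label{sec:surfaces}

Let $\Sigma$ be a surface in $G$ with (local) unit normal $N$, shape operator $A=-\bar\nabla N$, Levi-Civita connection $\nabla$, mean curvature $H=\frac12\tr A$ and Gaussian curvature $K$. Using left translations, we regard vector fields along $\Sigma$ as $\g{g}$-valued functions. In particular, $N$ becomes the left-invariant Gauss map. We denote by $\partial_X$ the ordinary derivative of a scalar or vector-valued function along a tangent field $X$. Thus
\begin{equation}\label{eq:weingarten}
\bar\nabla_XY=\partial_XY+\Gamma X\wedge Y,\qquad \partial_XN=-AX-\Gamma X\wedge N.
\end{equation}
Let $\{e_1,e_2\}$ be an orthonormal tangent frame with $e_1\wedge e_2=N$. The trace and the skew-symmetric part of the second equation give
\begin{equation}\label{eq:trace}
\begin{aligned}
\langle\partial_{e_1}N,e_1\rangle+\langle\partial_{e_2}N,e_2\rangle&=-2(H+\langle v,N\rangle),\\
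\langle\partial_{e_2}N,e_1\rangle-\langle\partial_{e_1}N,e_2\rangle&=-\langle LN,N\rangle.
\end{aligned}
\end{equation}

\subsection{Surfaces with constant Gauss map}
The next statement is known, see~\cite{MP} and~\cite[Sections~3 and~5]{DFO}. We include a short proof.

\begin{proposition}\label{prop:constant}
The Gauss map of $\Sigma$ is constant if and only if $\Sigma$ is an open part of a left coset of a $2$-dimensional subgroup of $G$. Such cosets are homogeneous surfaces, and their normals and principal curvatures are those in Table~\ref{table}.
\end{proposition}

\begin{proof}
For a unit vector $N\in\g{g}$, the plane $N^\perp$ is a subalgebra if and only if $\langle LN,N\rangle=0$. This is the condition in the second column of the table. If the Gauss map is constant, the condition holds by~\eqref{eq:trace}, and $\Sigma$ is an integral surface of the left-invariant distribution $N^\perp$. So $\Sigma$ is an open part of a coset $gS$, where $S$ is the connected subgroup with Lie algebra $N^\perp$. The converse is clear, and $gS$ is the orbit of $gSg^{-1}$ through $g$.

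By~\eqref{eq:weingarten} and~\eqref{eq:trace}, such a coset has $H=-\langle v,N\rangle$ and $\det A=\langle\Gamma e_1\wedge\Gamma e_2,N\rangle$. In the unimodular case this gives $H=0$ and $\det A=\frac12\Ric(N,N)$. In the non-unimodular case it gives $H=N_3$ and, using $\langle LN,N\rangle=0$, $\det A=\Delta N_3^2-\beta^2$.
\end{proof}

\subsection{The standing hypothesis}
Put
\[
\rho=\Ric(N,N),\qquad Q=H^2-\det A.
\]
The Gauss equation reads
\begin{equation}\label{eq:gauss}
K=H^2-Q+\tfrac12\scal-\rho.
\end{equation}
Therefore the hypotheses of both theorems have the form
\begin{equation}\label{eq:hyp}
H\text{ is constant}\qquad\text{and}\qquad Q=c-\varepsilon\rho,\quad c\in\R,\ \varepsilon\in\{0,1\}.
\end{equation}
The value $\varepsilon=0$ corresponds to constant principal curvatures, and $\varepsilon=1$ to constant $K$.

Until the end of Section~\ref{sec:curve} we assume that \eqref{eq:hyp} holds and that $N$ is not locally constant, and we look for a contradiction. Since $H$ is constant and $G$ is analytic, $\Sigma$ is real analytic by elliptic regularity~\cite{Mo}. We replace $\Sigma$ by a connected open subset on which one of the coordinates of $N$, say
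\[
z=\langle N,E\rangle\qquad\text{with } E\in\{E_1,E_2,E_3\},
\]
has nowhere vanishing differential. Let $\cF$ be the field of fractions of the ring of complex-valued real analytic functions on $\Sigma$. We allow vector fields to have coefficients in $\cF$. For each tangent field $X$, the operator $\partial_X$ is a derivation of $\cF$.

\subsection{Null frames}
A \emph{null frame} is a pair of tangent fields $m_+,m_-\in\cF^3$ with $\langle m_\pm,m_\pm\rangle=0$ and $\langle m_+,m_-\rangle=2$. We do not require them to be complex conjugate. Define
\[
q_\pm=\tfrac12\langle Am_\pm,m_\pm\rangle,\qquad \rho_\pm=\Ric(m_\pm,N).
\]
Then $Am_\pm=Hm_\pm+q_\pm m_\mp$ and $q_+q_-=Q$. Moreover, $\nabla_Xm_\pm=\pm\omega(X)m_\pm$ for a $1$-form $\omega$, which satisfies $d\omega(m_+,m_-)=2K$.

We assign weight $0$ to the coordinates of $N$, weight $\pm1$ to those of $m_\pm$, and weight $\pm2$ to $q_\pm$. Weights add under multiplication. If $f$ has weight $j$, we set
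\[
D_\pm f=\partial_{m_\pm}f-j\,\omega(m_\pm)f,
\]
and give it weight $j\pm1$. These operators obey the Leibniz rule. From $[m_+,m_-]=-\omega(m_+)m_--\omega(m_-)m_+$ we obtain
\begin{equation}\label{eq:commutator}
D_+D_-f-D_-D_+f=-j\,d\omega(m_+,m_-)f=-2jKf.
\end{equation}
By~\eqref{eq:weingarten} and the Gauss formula,
\begin{equation}\label{eq:frame}
\begin{aligned}
D_\pm N&=-Hm_\pm-q_\pm m_\mp-\Gamma m_\pm\wedge N,\\
D_\pm m_\pm&=2q_\pm N-\Gamma m_\pm\wedge m_\pm,\\
D_\pm m_\mp&=2HN-\Gamma m_\pm\wedge m_\mp.
\end{aligned}
\end{equation}
In a $3$-manifold, the Codazzi equation is $(\nabla_XA)Y-(\nabla_YA)X=\Ric(X,N)Y-\Ric(Y,N)X$. Take $X=m_\mp$, $Y=m_\pm$ and the inner product with $m_\pm$. Since $H$ is constant, we get
\begin{equation}\label{eq:codazzi}
D_\mp q_\pm=-\rho_\pm.
\end{equation}

\subsection{Expansions at infinity}\label{subsec:puiseux}
Let $\C(N)\subset\cF$ be the field generated by the coordinates of $N$, and let $\cE$ be the field of all elements of $\cF$ that are algebraic over $\C(N)$. As $N$ is a nonconstant unit vector, $\C(N)$ has transcendence degree $1$ or $2$ over $\C$. In the first case we put $\Bbbk=\C$. In the second case we choose a coordinate $\tilde z$ of $N$ that is algebraically independent of $z$, put $\zeta=\tilde z/z$, and let $\Bbbk$ be an algebraic closure of $\C(\zeta)$.

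By the Newton--Puiseux theorem~\cite[Chapter~IV, \S3]{Wa}, the formal series
\[
\sum_{j\leq j_0}c_jz^{j/p},\qquad c_j\in\Bbbk,\quad j_0\in\mathbb{Z},\quad p\in\mathbb{N},
\]
form an algebraically closed field. It contains $\C(z)$ in the first case and $\C(z,\zeta)$ in the second, and $\cE$ is algebraic over this subfield. So we can fix an embedding of $\cE$ into the field of Puiseux series that is the identity on the subfield.

The \emph{degree} $\deg f$ of $f\in\cE\setminus\{0\}$ is the largest exponent of $z$ in its series, and $\deg0=-\infty$. The degree and the leading coefficient of a vector in $\cE^3$ are defined in the same way. We write $O(z^j)$ for a scalar or vector of degree at most $j$, and $o(z^j)$ for one of degree less than $j$. These expansions are purely formal.

\begin{lemma}\label{lem:derivation}
Let $\delta$ be a $\C$-linear derivation of $\cF$ with $\delta N\in\cE^3$. Then $\delta\cE\subset\cE$, and every nonzero scalar or vector $f$ over $\cE$, of degree $j$, satisfies
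\[
\delta f=\frac{\delta z}{z}\bigl(jf+o(z^j)\bigr)+(\delta\zeta)\,O(z^j).
\]
The last term is absent if the transcendence degree is $1$.
\end{lemma}

\begin{proof}
Differentiating minimal polynomials shows that $\delta\cE\subset\cE$. It also shows that a derivation of $\cE$ with values in the Puiseux series is determined by its restriction to $\C(z)$, or to $\C(z,\zeta)$. Hence $\delta=(\delta z)\,\partial/\partial z+(\delta\zeta)\,\partial/\partial\zeta$ on $\cE$, where both partial derivatives act term by term. The formula follows.
\end{proof}

\section{Gauss maps with Zariski dense image}\label{sec:dense}

The purpose of this section is to exclude the first of the two possibilities for the Gauss map. We first show that the shape operator is algebraic over $\C(N)$, and then compare degrees in the Codazzi equation.

\begin{proposition}\label{prop:dense}
The field $\C(N)$ does not have transcendence degree $2$.
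\end{proposition}

Assume that it does. Then $N=zw+O(z^{-1})$, where $w=(1,\zeta,\sqrt{-1-\zeta^2})$ up to the order of the coordinates. Let $F$ be a homogeneous polynomial of degree $j$ that does not vanish identically on $\cC$. It has finitely many zeros on the projective conic defined by $\cC$, all of them with complex coordinates. Since $\zeta$ is transcendental, $F(w)\neq0$, and so
\begin{equation}\label{eq:generic}
\deg F(N)=j.
\end{equation}
The fields $m_\pm=(E-zN\pm iN\wedge E)/(1\mp z)$ form a null frame with coordinates in $\C(N)$, and
\begin{equation}\label{eq:balanced}
m_\pm=\pm N+O(1).
\end{equation}
In particular $\rho_\pm=\pm\rho+O(z)$. By~\eqref{eq:generic} and Lemma~\ref{lem:cone}(2), $\deg\rho=\deg\rho_\pm=2$.

It follows that $Q\neq0$. Otherwise $\Sigma$ would be totally umbilical, so $q_\pm=0$, and \eqref{eq:codazzi} would give $\rho_\pm=0$. Hence $q_+$ and $q_-$ are nonzero.

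\subsection{An algebraic equation for the shape operator}
Regard for a moment the coordinates of $m_+$, $m_-$ and $N$ as nine independent variables, and define derivations $P_\pm$ and $Z_\pm$ by
\[
\begin{aligned}
P_\pm N&=-Hm_\pm-\Gamma m_\pm\wedge N, &\qquad Z_\pm N&=-m_\mp,\\
P_\pm m_\pm&=-\Gamma m_\pm\wedge m_\pm, & Z_\pm m_\pm&=2N,\\
P_\pm m_\mp&=2HN-\Gamma m_\pm\wedge m_\mp, & Z_\pm m_\mp&=0.
\end{aligned}
\]
We will apply them to polynomials divided by powers of $Q=c-\varepsilon\Ric(N,N)$, and then evaluate on our frame. By~\eqref{eq:frame}, we have $D_\pm=P_\pm+q_\pm Z_\pm$ on such expressions, provided that they have a weight. Since $\Ric(m_+,m_-)=\scal-\rho$, we get
\begin{equation}\label{eq:Z}
Z_\pm\rho_\pm=3\rho-\scal,\qquad Z_\pm Q=2\varepsilon\rho_\mp.
\end{equation}

Put $p_\pm=\rho_\pm/Q$ and $\eta=2\Ric(N,Hm_++\Gamma m_+\wedge N)$, so that $D_+Q=\varepsilon(\eta+2q_+\rho_-)$. From \eqref{eq:codazzi} and $q_+q_-=Q$ we find
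\[
\frac{D_-q_+}{q_+}=-q_-p_+,\qquad
\frac{D_+q_+}{q_+}=\frac{D_+Q}{Q}-\frac{D_+q_-}{q_-}=\varepsilon\frac{\eta}{Q}+(1+2\varepsilon)q_+p_-.
\]
Thus~\eqref{eq:commutator}, applied to $q_+$, becomes
\[
\varepsilon D_-(\eta/Q)+(1+2\varepsilon)D_-(q_+p_-)+D_+(q_-p_+)=4K.
\]
By~\eqref{eq:codazzi} and~\eqref{eq:Z},
\[
D_\pm(q_\mp p_\pm)=-\rho_\mp p_\pm+q_\mp P_\pm p_\pm+QZ_\pm p_\pm=q_\mp P_\pm p_\pm+3\rho-\scal-(1+2\varepsilon)\frac{\rho_+\rho_-}{Q}.
\]
We arrive at the equation
\begin{equation}\label{eq:linear}
a+b_+q_++b_-q_-=0,
\end{equation}
where
\begin{align*}
a&=\varepsilon P_-(\eta/Q)+2(1+\varepsilon)\Bigl(3\rho-\scal-(1+2\varepsilon)\frac{\rho_+\rho_-}{Q}\Bigr)-4K,\\
b_+&=(1+2\varepsilon)P_-p_-,\\
b_-&=P_+p_++\varepsilon Z_-(\eta/Q).
\end{align*}
These coefficients belong to $\C(N)$, since $K$ does by~\eqref{eq:gauss}.

\begin{lemma}\label{lem:algebraic}
We have $q_\pm\in\cE$. If $\varepsilon=1$, then $\max\{\deg q_+,\deg q_-\}\geq2$.
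\end{lemma}

\begin{proof}
If $\varepsilon=0$, then $Q$ is a nonzero constant. The term $\rho_+\rho_-/Q$ has degree $4$ and the other terms of $a$ are $O(z^2)$. Hence $a\neq0$.

Let $\varepsilon=1$. Given a polynomial $F(m_+,m_-,N)$ of degree at most $j$, with homogeneous part $F_j$ of degree $j$, put $\widehat F(w)=F_j(w,-w,w)$. By~\eqref{eq:balanced} and the definition of $P_\pm$,
\[
F=\widehat F(N)+O(z^{j-1}),\qquad P_\pm F=\mp(W\widehat F)(N)+O(z^j).
\]
For the polynomials at hand we have
\[
\widehat{\rho_\pm}=\pm r,\qquad \widehat Q=-r,\qquad \widehat\eta=Wr,\qquad \widehat{Z_-Q}=2r,\qquad \widehat{Z_-\eta}=-2Wr.
\]
Therefore the terms of degree $5$ cancel both in $QP_\pm\rho_\pm-\rho_\pm P_\pm Q$ and in $QZ_-\eta-\eta Z_-Q$. Since $\deg Q^2=4$, we obtain $b_\pm=O(1)$. On the other hand, $K$ is constant and $\rho-\rho_+\rho_-/Q=O(z)$, so
\[
a=P_-(\eta/Q)+O(z)=-\frac{r\,W(Wr)-(Wr)^2}{r^2}(N)+O(z).
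\]
By Lemma~\ref{lem:cone}(2) and~\eqref{eq:generic}, $\deg a=2$.

In both cases $a\neq0$. Multiplying~\eqref{eq:linear} by $q_+$ gives the nontrivial equation $b_+q_+^2+aq_++b_-Q=0$ over $\C(N)$. Thus $q_+$ and $q_-=Q/q_+$ lie in $\cE$. The last assertion now follows by taking degrees in~\eqref{eq:linear}.
\end{proof}

\subsection{Degrees in the Codazzi equation}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Replacing $(m_+,m_-)$ by $(-m_-,-m_+)$ preserves~\eqref{eq:balanced} and exchanges $q_+$ and $q_-$. So we may assume that $\deg q_-\geq\deg q_+$. By~\eqref{eq:frame},
\begin{equation}\label{eq:dN}
\partial_{m_-}N=-q_-\bigl(N+O(1)\bigr)+O(z^2).
\end{equation}
Consider $f=q_+/\rho_+^2\in\cE$, which has weight $0$. We have $Z_-\rho_+=-\Ric(m_+,m_+)=-\rho_++O(z)$ and $P_-\rho_+=O(z^3)$. Hence
\begin{equation}\label{eq:df}
\frac{\partial_{m_-}f}{f}=\frac{D_-q_+}{q_+}-2\frac{D_-\rho_+}{\rho_+}=q_-\bigl(2-p_++O(z^{-1})\bigr)+O(z).
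\end{equation}

Suppose that $\varepsilon=0$. Then $\deg q_++\deg q_-=0$, so $\deg q_-\geq0$. As $\deg p_+=2$, the right-hand side of~\eqref{eq:df} has degree $\deg q_-+2$. However, by~\eqref{eq:dN} and Lemma~\ref{lem:derivation}, the left-hand side has degree at most $\max\{\deg q_-,1\}$. This is a contradiction.

Suppose that $\varepsilon=1$. Then $p_+=-1+O(z^{-1})$, and $\deg q_-\geq2$ by Lemma~\ref{lem:algebraic}. By~\eqref{eq:dN}, the derivation $\delta=-q_-^{-1}\partial_{m_-}$ satisfies $\delta N=N+O(1)$. Thus $\delta z/z=1+O(z^{-1})$ and $\delta\zeta=O(z^{-1})$, and Lemma~\ref{lem:derivation} gives $\delta f/f=\deg f+o(1)$. But~\eqref{eq:df} says that $\delta f/f=-3+o(1)$. So $\deg f=-3$, that is, $\deg q_+=1$. Since $\deg Q=2$, we get $\deg q_-=1$, which is again a contradiction.
\end{proof}

\section{Gauss maps with image in an algebraic curve}\label{sec:curve}

We now deal with the remaining possibility. Here the structure equations reduce to ordinary differential equations, and we will see that their solutions cannot have a pole of $N$.

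\begin{proposition}\label{prop:curve}
The field $\C(N)$ does not have transcendence degree $1$.
\end{proposition}

Assume that it does, so that $\cE$ is algebraic over $\C(z)$.

\subsection{Reduction to ordinary differential equations}
The reduction reflects the fact that a constant mean curvature surface whose Gauss map has rank one is tangent to a right-invariant vector field, cf.~\cite[Section~3]{MMPR}. We derive directly what we need.

Choose a real analytic orthonormal tangent frame $\{e_1,e_2\}$ with $e_1\wedge e_2=N$ and $\partial_{e_1}z=0$, and write $f'=\partial_{e_2}f$. Then $z'\neq0$, and on $\cE$ we have $\partial_{e_1}=0$ and $\partial_{e_2}=z'\,d/dz$. By~\eqref{eq:trace},
\[
N'=-se_1-2he_2,\qquad N\wedge N'=2he_1-se_2,
\]
where $s=\langle LN,N\rangle$ and $h=H+\langle v,N\rangle$ lie in $\C(N)$. As $N'$ is real and nonzero,
\[
z'^2\langle dN/dz,dN/dz\rangle=s^2+4h^2\neq0.
\]
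Hence $z'\in\cE$ and $N'\in\cE^3$. Solving the two linear equations above, we get $e_1,e_2\in\cE^3$. In particular, $\partial_{e_1}e_1=\partial_{e_1}e_2=0$ and $\partial_{e_1}z'=0$.

Define $x,y,u\in\cE$ by
\begin{equation}\label{eq:Gamma}
\Gamma e_1=ye_1-(H+x)e_2+uN.
\end{equation}
Since $\partial_{e_1}N=0$, equation~\eqref{eq:weingarten} gives
\begin{equation}\label{eq:Ae1}
Ae_1=-\Gamma e_1\wedge N=(H+x)e_1+ye_2.
\end{equation}
In this section we use the null frame $m_\pm=e_1\pm ie_2$. Then $q_\pm=x\pm iy$, and~\eqref{eq:Ae1} can be written as
\begin{equation}\label{eq:sum}
q_+m_-+q_-m_+=-2\,\Gamma e_1\wedge N-2He_1.
\end{equation}

We have $\bar\nabla_{e_1}e_1=\Gamma e_1\wedge e_1$, so $\nabla_{e_1}e_1=ue_2$ and $\nabla_{e_1}e_2=-ue_1$. The bracket of vector fields $[e_1,e_2]=-ue_1-\nabla_{e_2}e_1$ annihilates $z$, and is therefore a multiple of $e_1$. It follows that
\[
\nabla_{e_2}e_1=\nabla_{e_2}e_2=0,\qquad [e_1,e_2]=-ue_1,\qquad \bar\nabla_{e_1}e_1+\bar\nabla_{e_2}e_2=ue_2+2HN.
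\]
On the other hand, \eqref{eq:weingarten} and~\eqref{eq:v} give $[e_1,e_2]=-e_1'+LN$ and $\bar\nabla_{e_1}e_1+\bar\nabla_{e_2}e_2=e_2'-2v-W(N)$. In terms of the operator $\cD Y=Y'-uY$, we conclude that
\begin{equation}\label{eq:ode}
\cD e_1=LN,\qquad \cD e_2=W(N)+2HN+2v.
\end{equation}
Finally, $\omega(m_\pm)=-iu$. So the Codazzi equation~\eqref{eq:codazzi} and the Gaussian curvature take the form
\begin{equation}\label{eq:GC}
q_\pm'-2uq_\pm=\mp i\rho_\pm,\qquad K=u'-u^2.
\end{equation}

\subsection{Behavior at a pole}
Let $d=\deg N$, so that $d\geq\deg z=1$, and let $w$ be the leading coefficient of $N$. As $\langle N,N\rangle=1$, the vector $w$ is null. By Lemma~\ref{lem:cone}(1) and~\eqref{eq:ode},
\begin{equation}\label{eq:key}
\deg\cD e_1=d,\qquad \deg\cD e_2=\deg\cD m_\pm=2d.
\end{equation}
Put $\theta=z'/z$ and $\nu=\deg\theta$. Lemma~\ref{lem:derivation} says that a scalar or vector $f$ of degree $j$ satisfies
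\begin{equation}\label{eq:euler}
f'=j\theta f+o(z^{j+\nu}).
\end{equation}
In particular, $\cD$ raises degrees by at most $\nu^*=\max\{\nu,\deg u\}$.

For all $X\in\g{g}^\C$ we have
\begin{equation}\label{eq:parseval}
\langle m_+,X\rangle\langle m_-,X\rangle=\langle X,X\rangle-\langle N,X\rangle^2.
\end{equation}
We compare leading coefficients, which are quadratic forms in $X$. This shows that $\deg m_++\deg m_-=2d$, and that the leading coefficients of $m_+$ and $m_-$ are multiples of $w$. There are two cases to consider.

\subsubsection{The case $\deg m_+\neq\deg m_-$}
Suppose that $k=\deg m_+>d$; the argument for $\deg m_->d$ is the same with the signs exchanged. Then $\deg m_-=2d-k$, and $e_1$ has degree $k$ and leading coefficient proportional to $w$. Since $W(w)\neq0$, equation~\eqref{eq:sum} gives
\begin{equation}\label{eq:degsum}
\deg(q_+m_-+q_-m_+)=k+d.
\end{equation}

From $\deg\cD m_-=2d$ we get $\nu^*\geq k$. The vector $\cD e_1=(k\theta-u)e_1+o(z^{k+\nu})$ has degree $d<k+\nu^*$, so $\deg(k\theta-u)<\nu^*$. This means that
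\[
\nu=\deg u\geq k,\qquad u=k\theta+o(z^\nu).
\]
Hence, by~\eqref{eq:euler}, $q_\pm'-2uq_\pm$ has degree $\deg q_\pm+\nu$ unless $\deg q_\pm=2k$. As $\deg\rho_\pm\leq\deg m_\pm+d$, the first equation in~\eqref{eq:GC} shows that, for each sign,
\[
\deg q_\pm=2k\qquad\text{or}\qquad\deg q_\pm\leq\deg m_\pm+d-k.
\]
So the degree of $q_+m_-$ is either $k+2d$ or at most $3d-k$, and the degree of $q_-m_+$ is either $3k$ or at most $3d-k$. Since
\[
3d-k<k+d<k+2d<3k,
\]
their sum cannot have degree $k+d$. This contradicts~\eqref{eq:degsum}.

\subsubsection{The case $\deg m_+=\deg m_-=d$}
Now $e_1=\xi_1N+o(z^d)$ and $e_2=\xi_2N+o(z^d)$ for some $\xi_1,\xi_2\in\C$, and $\xi_1^2+\xi_2^2=-1$ by~\eqref{eq:parseval}.

We first bound the degrees of $x$, $y$, $u$ and $\theta$. The right-hand side of~\eqref{eq:sum} is $O(z^{2d})$. So, if one of $q_\pm$ had degree greater than $d$, then both would, which is impossible because $q_+q_-=c-\varepsilon\rho=O(z^{2d})$. Thus $x,y=O(z^d)$, and~\eqref{eq:Gamma} gives $u=O(z^d)$. Moreover, $m_+'=\cD m_++um_+$ is $O(z^{2d})$ and has degree $d+\nu$ by~\eqref{eq:euler}. Therefore $\nu^*\leq d$.

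Since $\xi_1e_2-\xi_2e_1=o(z^d)$, it follows that $\xi_1\cD e_2-\xi_2\cD e_1=o(z^{2d})$. By~\eqref{eq:key}, this forces $\xi_1=0$, and hence $\xi_2^2=-1$. So $\deg e_2=d$, while $\ell=\deg e_1$ satisfies $0\leq\ell<d$; the lower bound holds because $e_1$ is a unit vector.

We claim that $\deg u=d$. Otherwise $\deg u<d$, and $\deg\cD e_2=2d$ implies $\nu=d$. Then
\[
\cD e_1=\ell\theta e_1+o(z^{\ell+d}).
\]
This vector has degree greater than $d$ if $\ell>0$, and less than $d$ if $\ell=0$. Both contradict~\eqref{eq:key}, which proves the claim.

The terms of degree $2d$ in~\eqref{eq:Gamma} now give $u=\xi_2x+o(z^d)$, so $\deg x=d$. By~\eqref{eq:Ae1} we have $ye_2=O(z^{\ell+d})$, so $\deg y\leq\ell<d$. Consequently $Q=x^2+y^2$ has degree $2d$. If $\varepsilon=0$, this is absurd, as $Q$ is constant.

If $\varepsilon=1$, then $K$ is constant. The equation $u'=u^2+K$ in~\eqref{eq:GC}, together with~\eqref{eq:euler}, gives $d\cdot\theta=u+o(z^d)$. But then
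\[
\cD e_2=(d\cdot\theta-u)e_2+o(z^{2d})=o(z^{2d}),
\]
contrary to~\eqref{eq:key}. The proof of Proposition~\ref{prop:curve} is complete.\qed

\section{Proofs of the main theorems and inhomogeneous examples}\label{sec:end}

\subsection{Proofs of Theorems~\ref{th:A} and~\ref{th:B}}
A homogeneous surface has constant principal curvatures and constant Gaussian curvature, so only the converse implications need a proof. When the isometry group has dimension $6$ or $4$, Theorem~\ref{th:A} is the result of~\cite{LC,Cartan} or of~\cite[Theorem~1.1]{DM} recalled in the introduction.

Let $\dim\Isom(G)=3$, and let $\Sigma$ be a surface in $G$ with constant principal curvatures, or with constant $H$ and $K$. Then~\eqref{eq:hyp} holds. If the Gauss map were not locally constant, the field $\C(N)$ of \S\ref{subsec:puiseux} would have transcendence degree $1$ or $2$. Propositions~\ref{prop:dense} and~\ref{prop:curve} exclude both values. Since $\Sigma$ is connected, its tangent planes are thus left translates of a single plane in $\g{g}$, and Proposition~\ref{prop:constant} finishes the proof.\qed

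\subsection{Other relations between the curvatures}
Since $\|A\|^2=2H^2+2Q$, our theorems concern constant mean curvature surfaces on which
\begin{equation}\label{eq:family}
\|A\|^2+\sigma\Ric(N,N)\quad\text{is constant},
\end{equation}
with $\sigma=0$ in Theorem~\ref{th:A} and $\sigma=2$ in Theorem~\ref{th:B}. This system is equally overdetermined for every $\sigma$. Nevertheless, the rigidity found above is exceptional. We do not consider the value $\sigma=1$ here, and for all remaining values the rigidity fails.

\begin{proposition}\label{prop:examples}
For each $\sigma\in\R\setminus\{0,1,2\}$ there is a metric Lie group $G$ with $\dim\Isom(G)=3$ containing a minimal surface that satisfies~\eqref{eq:family} and has nonconstant principal curvatures.
\end{proposition}

\begin{proof}
Take the non-unimodular group with $\beta=0$. It is $\R^3$ with the orthonormal frame
\[
E_1=e^{(1+\alpha)x_3}\partial_{x_1},\qquad E_2=e^{(1-\alpha)x_3}\partial_{x_2},\qquad E_3=\partial_{x_3}.
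\]
Consider a curve in the plane $x_1=0$ with velocity $\cos\phi(t)\,E_2+\sin\phi(t)\,E_3$, and the surface swept out by it under the translations in $x_1$. Its unit normal is $N=-\sin\phi\,E_2+\cos\phi\,E_3$. By~\eqref{eq:weingarten}, its principal curvatures are $(1+\alpha)\cos\phi$ and $\phi'+(1-\alpha)\cos\phi$.

Let $\phi$ solve $\phi'=-2\cos\phi$ with $\phi(0)=0$, so that $\cos\phi=\sech 2t$. The surface is then minimal, and
\[
\|A\|^2=2(1+\alpha)^2\cos^2\phi,\qquad \Ric(N,N)=2\alpha-2-2\alpha(1+\alpha)\cos^2\phi.
\]
Hence~\eqref{eq:family} holds with $\sigma=1+1/\alpha$. Exchanging the roles of $x_1$ and $x_2$ replaces $\alpha$ by $-\alpha$ and gives $\sigma=1-1/\alpha$. As $\alpha$ ranges over $(0,\infty)\setminus\{1\}$, we obtain every $\sigma\notin\{0,1,2\}$.
\end{proof}

\begin{remark}
For $\alpha=1$, the first surface in this proof is an inhomogeneous minimal surface with constant Gaussian curvature in $\mathbb{H}^2(-4)\times\R$, namely the parabolic generalized catenoid that appears in~\cite{DDV}. Thus the assumption on the isometry group cannot be dropped from Theorem~\ref{th:B}. In Sections~\ref{sec:dense} and~\ref{sec:curve}, that assumption is used only through Lemma~\ref{lem:cone}.
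\end{remark}

\end{document}
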